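\documentclass[12pt]{amsproc}
\newtheorem{theorem}{\sc Theorem}[section]
\newtheorem{lemma}[theorem]{\sc Lemma}
\newtheorem{proposition}[theorem]{\sc Proposition}

\begin{document}
\title[Linear groups with finite right Engel sinks]{Linear groups with finite right Engel sinks: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Linear groups; Engel sinks; hypercentral groups; Cartan subgroups}
\subjclass[2010]{20F45, 20H20}
\begin{abstract}
Shumyatsky proved that a linear group in which every element has a finite right Engel sink is finite-by-hypercentral. We give a short proof that works uniformly over all fields and uses neither the Tits alternative nor the Feit--Thompson theorem.
\end{abstract}

\maketitle

\section{Introduction}

A group is \emph{linear} if it embeds in $GL(m,F)$, where $m\geq1$ and $F$ is any field. We write $[a,x]=a^{-1}a^x$ and define $[a,{}_0\,x]=a$ and $[a,{}_{n+1}\,x]=[[a,{}_n\,x],x]$. A group is \emph{Engel} if for all its elements $a,x$ the sequence $[a,{}_n\,x]$ reaches $1$. Gara\v s\v cuk \cite{gara} and Gruenberg \cite{grue} showed that linear Engel groups are \emph{hypercentral}: the transfinite upper central series reaches the whole group or, equivalently, every nontrivial quotient has nontrivial center.

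A subset $R$ of a group $G$ is a \emph{right Engel sink} of $a\in G$ if, for each $x\in G$, it contains $[a,{}_n\,x]$ for all but finitely many $n$. If a finite sink exists, then $a$ is \emph{almost right Engel}, and we let ${\mathcal R}(a)$ denote one such sink. Left Engel sinks and almost left Engel elements are defined in the same way using $[x,{}_n\,a]$.

Shumyatsky \cite{monat} proved that a linear group consisting of almost left Engel elements is finite-by-hypercentral. In \cite{shu} he obtained the corresponding right-hand result, for which this article supplies a simpler proof.

\begin{theorem}[Shumyatsky]\label{main}
If every element of a linear group $G$ is almost right Engel, then $G$ is finite-by-hypercentral.
\end{theorem}

The proof in \cite{shu}, the only earlier one known to us, studies coprime automorphisms of finite groups, cyclic extensions of hypercentral groups, locally finite groups, and virtually soluble linear groups. It relies on the Tits alternative, the Feit--Thompson and Baer--Suzuki theorems, Gruenberg's description of Engel elements in linear groups, the main result of \cite{degiova}, and lemmas from \cite{monat}.

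None of these is needed here. Let $G^0$ be the identity component of $G$ in the Zariski topology and let $C=C_G(G^0)$. Finiteness of ${\mathcal R}(a)$ forces $[a,{}_n\,x]$ into $C$ for generic $x$ in each coset of $G^0$. This one observation is used twice, to show that $G^0$ is nilpotent and then that $G/C$ is Engel. The required finite normal subgroup is easily found inside the central-by-finite group $C$. We quote only textbook results: basic properties of Cartan subgroups, Schur's theorem, and Baer's theorem on Engel groups with the maximal condition. In particular, the Gara\v s\v cuk--Gruenberg theorem is recovered along the way.

Two of our devices have close precedents in work of Khukhro and Shumyatsky. The closed sets in Lemma \ref{generic} are used for profinite groups, together with the Baire category theorem, in \cite[Lemma 3.2]{countable}. The normalizer argument in Proposition \ref{nilp} appears in \cite[Section 3]{small}, with Sylow subgroups of finite simple groups in place of Cartan subgroups.

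\section{Engel conditions in abstract groups}

This section contains two standard lemmas that do not involve linearity. The calculation in the first goes back to \cite[Lemma 3.1]{shu} and the proof of \cite[Lemma 3.2]{monat}.

\begin{lemma}\label{abelian}
Let $G$ be a group consisting of almost right Engel elements, and let $A$ be an abelian normal subgroup with $G/C_G(A)$ finite. Then $G$ has a finite normal subgroup $K$ such that for all $a\in A$ and $x\in G$ some commutator $[a,{}_n\,x]$ lies in $K$.
\end{lemma}

\begin{proof}
For $x\in G$ the map $a\mapsto[a,x]$ is an endomorphism of $A$, so its periodic points form a subgroup
$$P_x=\{a\in A\mid [a,{}_n\,x]=a\text{ for some }n\geq1\}.$$
If $a\in A$, then $[x,xa^{-1}]=[a,x]$, and $xa^{-1}$ acts on $A$ as $x$ does. Hence
$$[a,{}_n\,x]=[x,{}_n\,xa^{-1}]\in{\mathcal R}(x)\quad\text{for all large }n.$$
It follows that $P_x\subseteq{\mathcal R}(x)$ is finite. It also follows that each sequence $[a,{}_n\,x]$ repeats a term, and so enters $P_x$.

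Since $P_x$ depends only on the coset $xC_G(A)$, there are finitely many subgroups $P_x$. Their product $K\leq A$ is finite, and it is normal in $G$ because $(P_x)^g=P_{x^g}$.
\end{proof}

Baer's theorem \cite[12.3.7]{rob} says that an Engel group with the maximal condition on subgroups is nilpotent. It has the following consequence.

\begin{lemma}\label{hyper}
A virtually nilpotent Engel group $G$ is hypercentral.
\end{lemma}

\begin{proof}
The hypothesis passes to quotients, so it suffices to show that $Z(G)\neq1$ if $G\neq1$. Finitely generated subgroups of $G$ satisfy the maximal condition and hence are nilpotent. Thus we may suppose that $G$ is infinite. Let $N$ be a nilpotent normal subgroup of finite index, and choose a finitely generated subgroup $Y$ with $G=NY$ and $Y\cap Z(N)\neq1$. As $Y$ is nilpotent, its normal subgroup $Y\cap Z(N)$ contains a nontrivial element of $Z(Y)$. This element is central in $G$.
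\end{proof}

\section{Right Engel sinks in linear groups}\label{linear}

Let $G\leq GL(m,F)$ consist of almost right Engel elements. Enlarging $F$, we assume that it is algebraically closed. All topological terms refer to the Zariski topology. Let $H$ be the identity component of the closure of $G$, and put
$$G^0=G\cap H,\qquad C=C_G(G^0).$$
A \emph{Cartan subgroup} of $H$ is the centralizer of a maximal torus. An element $x\in H$, with semisimple part $x_s$, is \emph{regular} if $\dim C_H(x_s)$ is as small as possible. We need the following facts, valid in every characteristic.

\begin{itemize}
\item The subgroup $G^0$ is normal of finite index in $G$ and is dense in the irreducible variety $H$ (see \cite[1.2]{borel}). Thus $G^0$ is not a finite union of proper closed subsets, and each nonempty open subset of $G^0$ is dense in $H$.

\item The Cartan subgroups of $H$ are nilpotent and conjugate, and each is the identity component of its normalizer \cite[12.1]{borel}.

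\item Every maximal torus contains regular elements, and every regular element lies in exactly one Cartan subgroup \cite[12.2, 12.3]{borel}.

\item The regular elements form an open subset of $H$. Indeed, by \cite[9.1]{borel}, $\dim C_H(x_s)$ is the multiplicity of $1$ as a root of the characteristic polynomial of $\mathrm{Ad}\,x$.
\end{itemize}

\begin{lemma}\label{generic}
For any $a,g\in G$ there is a nonempty open subset $U$ of $G^0$ such that for each $u\in U$ some commutator $[a,{}_n\,ug]$ lies in $C$.
\end{lemma}

\begin{proof}
For $r\in{\mathcal R}(a)\setminus C$ and $s\in{\mathcal R}(a)$ consider the closed set
$$X_{r,s}=\{u\in G^0\mid [r,ug]=s\}.$$
It is a proper subset of $G^0$, since otherwise $r^{ug}=r^g$ for all $u\in G^0$, which means that $r\in C$. The complement $U$ in $G^0$ of the union of these finitely many sets is therefore open and nonempty.

Let $u\in U$. For large $n$, both $r=[a,{}_n\,ug]$ and $s=[r,ug]$ lie in ${\mathcal R}(a)$. If $r$ were outside $C$, we would have $u\in X_{r,s}$. Hence $r\in C$.
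\end{proof}

\begin{proposition}\label{nilp}
The group $G^0$ is nilpotent.
\end{proposition}

\begin{proof}
Let the Cartan subgroups of $H$ have nilpotency class $c$ and index $k$ in their normalizers. The sets $\{x\in H\mid x\text{ is regular}\}$ and $\{x\in H\mid x^k\text{ is regular}\}$ are open and nonempty; for the second, note that every element of a torus is a $k$th power. So their intersection $W$ is open and nonempty. For $x\in W$ let $Q_x$ be the Cartan subgroup containing $x$, and let $M_x=N_H(Q_x)$. We claim that for $a\in H$ and $x\in W$,
\begin{equation}\label{trap}
[a,{}_n\,x]=1\text{ for some }n\quad\Longrightarrow\quad a\in M_x.
\end{equation}
Indeed, suppose that $b\in H$ and $[b,x]\in M_x$. Then $x^b=x[b,x]^{-1}$ lies in $M_x$, so $(x^k)^b\in Q_x$. This regular element also lies in $Q_x^b$. Therefore $Q_x^b=Q_x$, that is, $b\in M_x$. Applying this $n$ times proves \eqref{trap}.

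Fix $a\in G^0$ and take $U$ from Lemma \ref{generic} with $g=1$. If $x\in U\cap W$, then some $[a,{}_n\,x]$ centralizes $G^0$, so $[a,{}_{n+1}\,x]=1$. By \eqref{trap}, $a$ normalizes $Q_x$. Hence $[a,x]\in Q_x$ and
\begin{equation}\label{law}
[a,{}_{c+1}\,x]=1.
\end{equation}
The set $U\cap W$ is nonempty and open in $G^0$, so it is dense in $H$. Thus \eqref{law} holds for all $x\in H$, and this is true for every $a\in G^0$.

Now fix one $x\in W$. Together, \eqref{trap} and \eqref{law} give $G^0\leq M_x$. Since $M_x$ is closed, $H=M_x$. Since $H$ is connected, $H=Q_x$, which is nilpotent.
\end{proof}

\section{Proof of Theorem \ref{main}}

We keep the notation of Section \ref{linear} and prove the theorem in the following form.

\begin{theorem}
A linear group $G$ consisting of almost right Engel elements has a finite normal subgroup $K$ with $G/K$ hypercentral.
\end{theorem}

\begin{proof}
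We first show that $G/C$ is Engel. By Proposition \ref{nilp}, $G^0$ is nilpotent, say of class $c$. Put $G_i=Z_i(G^0)C$ for $0\leq i\leq c$, where $Z_i(G^0)$ is the $i$th term of the upper central series, and put $G_{c+1}=G$. Then
$$C=G_0\leq G_1\leq\dots\leq G_{c+1}=G$$
is a series of normal subgroups of $G$, and $G^0$ acts trivially on its factors.

Let $x\in G$ and $a\in G_i$ with $i\geq1$. Lemma \ref{generic} provides $u\in G^0$ and $n$ with $[a,{}_n\,ux]\in C\leq G_{i-1}$. Since $ux$ and $x$ induce the same automorphism of $G_i/G_{i-1}$, we also have $[a,{}_n\,x]\in G_{i-1}$. Descending the series, we see that for all $a,x\in G$ the sequence $[a,{}_n\,x]$ enters $C$.

The subgroup $C\cap G^0$ is central and of finite index in $C$, so $C'$ is finite by Schur's theorem \cite[10.1.4]{rob}. All elements of $G/C'$ are almost right Engel, and $G^0$ acts trivially on the abelian normal subgroup $C/C'$. Lemma \ref{abelian} therefore gives a finite normal subgroup $K/C'$ of $G/C'$ such that $[a,{}_n\,x]$ enters $K$ whenever $a\in C$ and $x\in G$.

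Thus $K$ is finite and $G/K$ is Engel. Being virtually nilpotent, $G/K$ is hypercentral by Lemma \ref{hyper}.
\end{proof}

We end with an observation that was not used above. It shows that Theorem \ref{main} can also be deduced directly from its left-hand counterpart in \cite{monat}. It extends Heineken's result that the inverse of a right Engel element is left Engel; whether such an extension holds was left open in the introduction to \cite{countable}.

\begin{proposition}
In any group, if $R$ is a finite right Engel sink of $g^{-1}$, then $RR=\{rs\mid r,s\in R\}$ is a left Engel sink of $g$.
\end{proposition}

\begin{proof}
Heineken's identity (see the proof of \cite[12.3.1]{rob}) gives, for any $y$ and all large $n$,
$$[y,{}_{n+1}\,g]=[g^{-1},{}_n\,g^{y^{-1}}]^{yg}\in R^{yg}.$$
So every orbit of the map $y\mapsto[y,g]$ is eventually periodic, and it suffices to show that each periodic point $y$ lies in $RR$. For such a point, both $y$ and $[y,g]$ occur infinitely often in the sequence $[y,{}_n\,g]$, so both lie in $R^{yg}$. Then $y^{yg}=y[y,g]\in(RR)^{yg}$, whence $y\in RR$.
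\end{proof}

\end{document}
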